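\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}

\title{On the generic fibers of extensions of complete local domains}
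\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $R\subseteq S$ be a local extension of complete Noetherian local domains, where $R$ is not a field. We compute the dimension of its generic fiber, with no restriction on the characteristic or on the residue fields. Unless $S$ is integral over $R$, this dimension is $\dim S-1$ or $\dim S-2$, and we determine which value occurs. This answers Hochster's question of classifying the extensions in which every nonzero prime ideal of $S$ has nonzero contraction to $R$. In particular, for $\dim S\geq3$ these are exactly the integral extensions. We also show that integrality can be tested on the one-dimensional quotients of $S$.
\end{abstract}
\maketitle

\section{Introduction}
Let $(R,\m,k)\subseteq(S,\n,\ell)$ be complete Noetherian local domains with $\n\cap R=\m$. We keep this notation for the whole paper, and put $K=\Frac R$ and $d=\dim S$. The \emph{generic fiber} of the extension is the ring $S\otimes_RK$. Its prime ideals correspond to the primes $P$ of $S$ with $P\cap R=0$, and it is called \emph{trivial} if it is a field. If $R$ is a field, the generic fiber is $S$ itself, so we always assume that $R$ is not a field.

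By Zariski's lemma, a finitely generated extension of domains has trivial generic fiber exactly when it is algebraic. Complete rings behave differently, since a power series ring in many variables can be embedded in one in two variables \cite{Ab,AM}. Hochster asked for a classification of the extensions $R\subseteq S$ with trivial generic fiber \cite[Question 1.2]{HRW06}; the question is also attributed to Hochster and Yao. Continuing Matsumura's work on formal fibers \cite{Mat88}, Heinzer, Rotthaus and Wiegand \cite{HRW06} determined the heights of the maximal ideals of the generic fiber of $k[[X_1,\ldots,X_a]]\subseteq k[[X_1,\ldots,X_a,Y_1,\ldots,Y_b]]$. This gave a partial answer: in equal characteristic with $[\ell:k]<\infty$, a trivial generic fiber forces $\dim S=2$ or $\dim S=\dim R$. Further examples, and conditions forcing $\dim S\leq2$, appear in \cite{HRW07}; see also \cite{HRW21}. We know of no earlier classification that allows mixed characteristic or an arbitrary extension of residue fields.

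We answer the question in full by computing the dimension of the generic fiber. For $y_1,\ldots,y_m\in\n$, let $R[[y_1,\ldots,y_m]]$ denote the image of the map $R[[Y_1,\ldots,Y_m]]\to S$ that sends $Y_i$ to $y_i$. We say that $S$ is \emph{small} over $R$ if it is integral over a subring of this form. If $R$ has characteristic zero (equal or mixed), or if $R$ has characteristic $p$ and $[k:k^p]<\infty$, then smallness just means $[\ell:k]<\infty$; see Theorem \ref{t3}. An integral extension has trivial generic fiber, and our main theorem treats all other extensions.

\begin{theorem}\label{t1}
Suppose that $S$ is not integral over $R$. Then
\[
\dim(S\otimes_RK)=
\begin{cases}
d-2&\text{if $\dim R\geq2$ and $S$ is small over $R$,}\\
d-1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The substance of Theorem \ref{t1} is the existence of large primes that contract to zero. We look for them in a family of ideals $I(u)$ whose parameter $u$ ranges over a complete metric space. The set of $u$ with $I(u)\cap R\subseteq\m^r$ is open by Chevalley's lemma. Once it is known to be dense for every $r$, the Baire category theorem gives a single $u$ with $I(u)\cap R=0$. To prove density, we use Matlis duality to write a truncation of the generic member of the family as the annihilator of a polynomial with coefficients in a module of finite length. We then specialize the polynomial while keeping its annihilator in $R$ inside $\m^r$. The hardest case is that of an infinite residue field extension of bounded degree, which needs a second application of Baire's theorem.

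This passage from arbitrarily deep annihilators to a zero annihilator is taken from Mahmut\c cepo\u glu \cite{Mah}, who used it in the Matlis dual of a $\mathcal D$-module to prove the Lyubeznik--Y{\i}ld{\i}r{\i}m conjecture in equal characteristic zero. An earlier use of Baire's theorem in complete local rings is due to Sharp and V\'amos \cite{SV}. The idea that a large residue field produces analytically independent elements goes back to Abhyankar and Moh \cite{Ab,AM}.

Theorem \ref{t1} gives the following answer to Hochster's question (Theorem \ref{t2}). The generic fiber is trivial if and only if
\begin{enumerate}
\item[(a)] $S$ is integral over $R$, or
\item[(b)] $\dim S=1$, or
\item[(c)] $\dim S=2\leq\dim R$ and $S$ is small over $R$.
\end{enumerate}
For $R$ of characteristic zero, or with $[k:k^p]<\infty$, condition (a) says that $S$ is module-finite, and (c) depends only on the dimensions and on $[\ell:k]$. In general, dimensions and residue fields do not decide the question (Remark \ref{r1}).

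We also list the possible heights of the maximal ideals of the generic fiber, and prove that integrality of $S$ over $R$ can be tested on curves.

\section{Preliminaries}
This section collects standard facts about complete local rings and sets up the space to which Baire's theorem will be applied. Local rings are Noetherian, and our general reference is \cite{MatCRT}.

We use the following facts without further comment.
\begin{enumerate}
\item If $A\to B$ is a local homomorphism of complete local rings and $B/\m_AB$ has finite length over $A$, then $B$ is a finite $A$-module \cite[Theorem 8.4]{MatCRT}.
\item A complete local domain $B$ is catenary, so $\hgt P+\dim B/P=\dim B$ for each prime $P$. Its integral closure in a finite extension of $\Frac B$ is a finite $B$-module \cite[(32.1)]{Nag}.
\item A complete local ring is complete in the $I$-adic topology for every proper ideal $I$.
\end{enumerate}
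Baire's theorem will be used in both of its usual forms. In a nonempty complete metric space, countably many dense open sets have a common point; and if countably many closed sets cover the space, one of them has an interior point.

By Cohen's structure theorem, $R$ contains a complete discrete valuation ring $V$, with local inclusion, whose residue field is $k$. We fix $V$ and a uniformizer $x$ of $V$. If $R$ contains a field, one takes $V=k[[x]]$ with $k$ a coefficient field and $0\neq x\in\m$. Otherwise $V$ is a coefficient ring and $x=p$. If $m_1,\ldots,m_e$ generate $\m$, then $R=V[[m_1,\ldots,m_e]]$.

Let $(B,\fb)$ be a local ring and let $T=(T_1,\ldots,T_n)$ be indeterminates. We write $B(T)$ for the localization of $B[T]$ at $\fb B[T]$. It is flat over $B$, has the same dimension as $B$, and has maximal ideal $\fb B(T)$. For a $B$-module $N$ we put $N[T]=N\otimes_BB[T]$. An element $F\in N[T]$ has a value $F(u)\in N$ at each $u\in B^n$. If $N$ has finite length, then $N[T]$ is filtered by copies of $(B/\fb)[T]$. In that case every polynomial outside $\fb B[T]$ is a nonzerodivisor on $N[T]$.

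\begin{notation}\label{n}
Let $Q$ be a prime ideal of $S$ containing $\m$, and write $\hgt Q=n+1$. Call $v=(v_1,\ldots,v_n)$ \emph{admissible} if all $v_i$ lie in $Q$ and $x,v_1,\ldots,v_n$ is a system of parameters of $S_Q$. Fix an admissible $w$. For $u\in S^n$ put
\[
I(u)=(w_1-xu_1,\ldots,w_n-xu_n)S_Q,\qquad J(u)=I(u)\cap R.
\]
Thus $J(u)$ is the annihilator in $R$ of $S_Q/I(u)$. For $r\geq1$ put
\[
U_r=\{u\in S^n:J(u)\subseteq\m^r\}.
\]
We give $S^n$ the $x$-adic topology, in which it is a complete metric space. Lists such as $v_1-x^tu_1,\ldots,v_n-x^tu_n$ are abbreviated to $v-x^tu$. If $n=0$, then $S^n$ is a point and $J(u)=0$, so we may assume $n\geq1$ when proving that $U_r$ is dense.
\end{notation}

\begin{proposition}\label{p}
In the situation of Notation \ref{n}, the following hold.
\begin{enumerate}
\item[(a)] If $J(u)=0$ for some $u$, then $S$ has a prime ideal $P$ of height $n$ with $P\cap R=0$.
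\item[(b)] The set $U_r$ is dense, provided that for every admissible $v$ and every $t\geq1$ there is $u\in S^n$ with
\begin{equation}\label{D}
(v-x^tu)S_Q\cap R\subseteq\m^r.
\end{equation}
\item[(c)] Let $B$ be any local domain with system of parameters $x,v_1,\ldots,v_n$. Let $t\geq1$ and $\cL=(v-x^tT)B(T)$. Then $B(T)/\cL$ has dimension one, with parameter $x$, and every nonmaximal prime of $B(T)$ containing $\cL$ contracts to zero in $B$. In particular, $\cL\cap B=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Choose a prime $P'$ of $S_Q$ that contains $I(u)$ and avoids the multiplicative set $R\setminus\{0\}$. Then $x\notin P'$, while $P'+xS_Q$ is primary to the maximal ideal. Hence $\dim S_Q/P'=1$, and $P=P'\cap S$ has height $n$.

(b) The cosets $u_0+x^{t-1}S^n$ form a basis of the topology. The sequence $v=w-xu_0$ is admissible, and $I(u_0+x^{t-1}u)=(v-x^tu)S_Q$.

(c) The elements $x,v-x^tT$ form a system of parameters of $B(T)$, which gives the first assertion. So $(B(T)/\cL)[1/x]$ is a nonzero ring of dimension zero. It is a localization of $B[1/x][T]/(v-x^tT)\cong B[1/x]$, and therefore equals $\Frac B$. A nonmaximal prime containing $\cL$ does not contain $x$, so it is the kernel of the map from $B(T)$ to this field.
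\end{proof}

\section{Proof of Main Result}
We show that the sets $U_r$ are always open, and that they are dense in two situations (Propositions \ref{p1} and \ref{p2}). Theorem \ref{t1} is deduced at the end of the section.

\begin{lemma}[Chevalley]\label{chevalley}
Let $A$ be a complete local ring and $N$ a finite $A$-module. Let $N_1\supseteq N_2\supseteq\cdots$ be submodules with intersection $N_\infty$. For each $r$, we have $N_j\subseteq N_\infty+\m_A^rN$ for all large $j$.
\end{lemma}

For ideals with zero intersection this is \cite[Exercise 8.7]{MatCRT}. The general case follows by applying it to the idealization $A\ltimes(N/N_\infty)$.

\begin{lemma}\label{l1}
Each of the sets $U_r$ of Notation \ref{n} is open.
\end{lemma}
\begin{proof}
Let $u\in U_r$. By Krull's intersection theorem, the ideals $(I(u)+x^MS_Q)\cap R$ decrease to $J(u)$ as $M$ grows. By Lemma \ref{chevalley}, one of them lies in $J(u)+\m^r=\m^r$. For that $M$ and any $u'\in u+x^MS^n$, we have $I(u')\subseteq I(u)+x^MS_Q$. Hence $u'\in U_r$.
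\end{proof}

The next lemma presents an ideal of $B(T)$ in a form that can be specialized.

\begin{lemma}\label{l2}
Let $(B,\fb)$ be a local ring, and let $\fc$ be an ideal of $B(T)$ containing a power of $\fb$. Then there are a $B$-module $N$ of finite length and $F\in N[T]$ such that $\ann_{B[T]}F=\fc\cap B[T]$.
\end{lemma}
\begin{proof}
Suppose $\fb^j\subseteq\fc$. Put $\Lambda=B/\fb^j$, and let $E$ be the injective hull of $B/\fb$ over $\Lambda$. By flatness, $E'=E\otimes_\Lambda\Lambda(T)$ has a simple socle and has the same length as $\Lambda(T)$. So $E'$ is the injective hull of the residue field of $\Lambda(T)$, and $B(T)/\fc$ embeds in $(E')^m$ for some $m$. Put $N=E^m$. The image of $1$ has the form $F/g$ with $F\in N[T]$ and $g\in B[T]\setminus\fb B[T]$. Since $N[T]$ injects into its localization $(E')^m$, the annihilator of $F$ in $B[T]$ is $\fc\cap B[T]$.
\end{proof}

We say that a domain $D$ containing $k$ is \emph{unbounded} over $k$ if it contains an element transcendental over $k$, or algebraic elements of arbitrarily large degree.

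\begin{lemma}\label{l3}
Let $D$ be unbounded over $k$, let $\kappa=\Frac D$, and let $W\subseteq\kappa[T]$ be a finite-dimensional $k$-subspace. Then there is $c\in D^n$ such that $f(c)\neq0$ for every nonzero $f\in W$.
\end{lemma}
\begin{proof}
For large $b$, the substitution $T_i\mapsto T_1^{\,b^{i-1}}$ is injective on $W$. So we may assume that $n=1$. Then $W\subseteq\sum_{i\leq e}LT^i$ for some $e$ and some finite-dimensional $k$-subspace $L$ of $\kappa$. It suffices to find $0\neq c\in D$ for which the sum $\sum_{i\leq e}Lc^i$ is direct.

Suppose that $a\in D$ is transcendental over $k$. Clearing denominators in a basis of $k(a)L$, we find $k(a)$-linearly independent elements $b_j\in\kappa$ and an integer $N$ such that $L$ lies in the $k$-span of the $a^ib_j$ with $0\leq i<N$. Then $c=a^N$ works. If $D$ is algebraic over $k$, then $k(L)$ is a finite extension of $k$. Any $c\neq0$ of degree greater than $e[k(L):k]$ over $k$ has degree greater than $e$ over $k(L)$, and so works.
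\end{proof}

\begin{proposition}\label{p1}
In Notation \ref{n}, suppose that $S/Q$ is unbounded over $k$. Then $U_r$ is dense for every $r$.
\end{proposition}
\begin{proof}
Let $v$ be admissible, let $t\geq1$, and put $\cL=(v-x^tT)S_Q(T)$. The ideals $\fc_M=\cL+x^MS_Q(T)$ decrease to $\cL$, and $\cL\cap R=0$ by Proposition \ref{p}(c). By Lemma \ref{chevalley}, we have $\fc_M\cap R\subseteq\m^r$ for some $M$. Lemma \ref{l2} now gives an $S_Q$-module $N$ of finite length and $F\in N[T]$ with
\[
\ann_RF\subseteq\m^r\qquad\text{and}\qquad(v_i-x^tT_i)F=0\quad(1\leq i\leq n).
\]

Choose a composition series $0=N_0\subset\cdots\subset N_m=N$, and identify each $N_j/N_{j-1}$ with $\kappa=\Frac(S/Q)$. Let $W_j\subseteq\kappa[T]$ be the image of $RF\cap N_j[T]$. It is a finite $R$-module killed by $\m$, hence a finite-dimensional $k$-space. By Lemma \ref{l3}, there is $u\in S^n$ whose image $\bar u\in(S/Q)^n$ is not a zero of any nonzero element of $\sum_jW_j$.

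Suppose $h\in R$ and $hF\neq0$. Take $j$ minimal with $hF\in N_j[T]$. The image of $hF$ in $W_j$ is nonzero, so it does not vanish at $\bar u$, and therefore $hF(u)\neq0$. Thus $\ann_RF(u)=\ann_RF\subseteq\m^r$. Since each $v_i-x^tu_i$ kills $F(u)$, we obtain \eqref{D}, and Proposition \ref{p}(b) applies.
\end{proof}

Lemma \ref{l3} is not available when the residue field extension has bounded degree. In that case we specialize at points of $R^n$. This requires control of the annihilator of $F$ in $R[T]$, and not only in $R$.

\begin{lemma}\label{l4}
Let $N$ be an $R$-module killed by a power of $\m$, and let $F\in N[T]$ satisfy $\ann_{R[T]}F\subseteq\m^rR[T]$. Then there is $0\neq q\in k[T]$ such that $\ann_RF(\lambda)\subseteq\m^r$ for every $\lambda\in R^n$ whose image $\bar\lambda\in k^n$ satisfies $q(\bar\lambda)\neq0$.
\end{lemma}
\begin{proof}
We may replace $N$ by the submodule generated by the coefficients of $F$. With $\fa=\ann_{R[T]}F$, there is an exact sequence of finite $R[T]$-modules
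\[
0\longrightarrow R[T]/\fa\xrightarrow{\ F\ }N[T]\longrightarrow G\longrightarrow0.
\]
Choose $q\neq0$ such that the finitely many nonzero $k[T]$-modules $\m^jG/\m^{j+1}G$ become free after inverting $q$. If $q(\bar\lambda)\neq0$, the higher Koszul homology of $T-\lambda$ vanishes on each of these modules, and hence on $G$. Thus $\Tor_1^{R[T]}(G,R[T]/(T-\lambda))=0$, and the sequence stays exact modulo $T-\lambda$. It follows that $\ann_RF(\lambda)=\{h(\lambda):h\in\fa\}\subseteq\m^r$.
\end{proof}

The first step in the proof of the next lemma is the duality argument of Hochster and Jeffries \cite[Lemma 2.4]{HJ}.

\begin{lemma}\label{l5}
Let $A\subseteq S$ be a local inclusion, where $A$ is a complete regular local ring of dimension $d$ and $\m_AS$ is $\n$-primary.
\begin{enumerate}
\item[(a)] If $s_0,\ldots,s_m\in S$ are linearly independent over $A$, then there are $\varphi_0,\ldots,\varphi_m\in\Hom_A(S,A)$ with $\det(\varphi_i(s_j))\neq0$.
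\item[(b)] Every element of $S$ that is algebraic over $A$ is integral over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E=H^d_{\m_A}(A)$, the injective hull of the residue field of $A$. Then $H=H^d_\n(S)$ is nonzero and isomorphic to $S\otimes_AE$. Hence $\Hom_A(H,E)\cong\Hom_A(S,A)$ as $S$-modules. Let $0\neq s\in S$. Since $H^d_\n(S/sS)=0$, we have $sH=H\neq0$, so $s$ does not kill $\Hom_A(S,A)$. Thus $\psi(ss')\neq0$ for some $\psi\in\Hom_A(S,A)$ and $s'\in S$. The functional $\varphi=\psi(s'\,\cdot\,)$ then satisfies $\varphi(s)\neq0$.

(a) If the vectors $(\varphi(s_0),\ldots,\varphi(s_m))$ did not span $(\Frac A)^{m+1}$, some nontrivial $A$-linear combination of the $s_j$ would be killed by every $\varphi$. We have just seen that this is impossible.

(b) Let $s$ have degree $m+1$ over $\Frac A$, and apply (a) to $1,s,\ldots,s^m$. The map $(\varphi_0,\ldots,\varphi_m)\colon A[s]\to A^{m+1}$ becomes an isomorphism over $\Frac A$. It is therefore injective, so $A[s]$ is a finite $A$-module.
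\end{proof}

\begin{lemma}\label{l6}
Let $C\subseteq B$ be a local inclusion of complete local rings, and let $e\geq1$. The set $X_e(C)$ of elements of $B$ that satisfy a monic equation of degree $e$ over $C$ is closed in the $\m_B$-adic topology.
\end{lemma}
\begin{proof}
Let $b$ lie in the closure of $X_e(C)$. Put $N'=\sum_{i<e}Cb^i$ and $N=N'+Cb^e$. Then $b^e\in N'+(N\cap\m_B^M)$ for every $M$. By Lemma \ref{chevalley}, we get $b^e\in N'+\m_C^rN$ for every $r$. Krull's intersection theorem gives $b^e\in N'$.
\end{proof}

We now apply Baire's theorem inside a discrete valuation ring. It shows that a single transcendental element forces the existence of many analytically independent ones.

\begin{lemma}\label{l7}
Let $\cA\subseteq C\subseteq\cV$ be local inclusions of complete local domains, where $\cA$ and $\cV$ are discrete valuation rings. Suppose that the residue field of $C$ is finite, and that of $\cV$ algebraic, over the residue field of $\cA$. Suppose also that $\cV$ is not algebraic over $\cA$. Let $\pi$ be a uniformizer of $\cV$. Then for all $c,n\geq1$ there are $\eta_1,\ldots,\eta_n\in\pi^c\cV$ such that the map $C[[Y_1,\ldots,Y_n]]\to\cV$, $Y_i\mapsto\eta_i$, is injective.
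\end{lemma}
\begin{proof}
It suffices to treat $n=1$, since we may then replace $C$ by $C[[\eta_1]]$ and continue.

For $j\geq0$, let $\fa_j=C\cap\pi^j\cV$. The subring $C[\pi^{-j}\fa_j]$ of $\cV$ is a finitely generated $C$-algebra. Localize it at the contraction of $\pi\cV$, complete, and let $C_j$ be the image of the completion in $\cV$. Then $C_j$ is a complete local domain dominated by $\cV$, and it contains $\pi^{-j}\fa_j$. Its residue field is finitely generated and algebraic, hence finite, over that of $\cA$.

Suppose that $\eta\in\pi\cV$ is a zero of a nonzero $h\in C[[Y]]$, and let $j$ be the least valuation of a coefficient of $h$. Then $\pi^{-j}h$ lies in $C_j[[Y]]$ and has a unit coefficient. By the Weierstrass preparation theorem, it is a unit times a monic polynomial. Hence $\eta\in X_e(C_j)$ for some $e$.

If the lemma fails, then $\pi^c\cV$ is covered by the countably many sets $X_e(C_j)$, which are closed by Lemma \ref{l6}. By Baire's theorem, one of them contains a coset $\eta_0+\pi^b\cV$. Taking differences, we see that all elements of $\pi^b\cV$ are integral over $C_j$. For any $z\in\cV$ there is a monic $f\in\cA[Y]$ with $f(z)\in\pi\cV$. Then $f(z)^b$ is integral over $C_j$, and so is $z$. Thus $\cV$ is integral over $C_j$, and $\dim C_j=1$. Consequently $C_j/\m_{\cA}C_j$ has finite length over $\cA$, and $C_j$ is a finite $\cA$-module. This makes $\cV$ integral over $\cA$, a contradiction.
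\end{proof}

\begin{proposition}\label{p2}
In Notation \ref{n}, take $Q=\n$. Suppose that $k$ is infinite, that $\ell$ is algebraic over $k$, and that $S$ is not small over $R$. Then $U_r$ is dense for every $r$.
\end{proposition}
\begin{proof}
Here $d=n+1$. Let $v$ be admissible, let $t\geq1$, and put $\cL=(v-x^tT)S(T)$. We must find $u\in S^n$ satisfying \eqref{D}.

\smallskip
\emph{Step 1: a discrete valuation ring containing $S$.}
Let $A=V[[v_1,\ldots,v_n]]\subseteq S$. Since $\m_AS$ is $\n$-primary, $\dim A\geq d$. So $A$ is a power series ring over $V$, with regular system of parameters $x,v_1,\ldots,v_n$. As $A\subseteq R[[v_1,\ldots,v_n]]$ and $S$ is not small, $S$ is not integral over $A$. By Lemma \ref{l5}(b), some $s\in S$ is transcendental over $A$.

Let $\cA$ be the completion of $A(T)/(v-x^tT)$, and let $\cB$ be the completion of $S(T)/\cL$. The ring $\cA$ is a discrete valuation ring with uniformizer $x$ and residue field $k(T)$. By Proposition \ref{p}(c), it contains $A$, and $\cB$ is a one-dimensional ring with parameter $x$. We claim that
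\begin{equation}\label{e1}
S\otimes_A\cA/x^M\cA\cong\cB/x^M\cB\qquad(M\geq1).
\end{equation}
Both sides are localizations of $S[T]/(v-x^tT,x^M)$. The right side is the localization at $\n S[T]$, and the left side is obtained by inverting some of the elements outside this prime. On the left side $\n$ generates a nilpotent ideal, with quotient $\ell\otimes_kk(T)$. This quotient is the field $\ell(T)$, because $\ell$ is algebraic over $k$. So every element outside $\n S[T]$ is already a unit on the left side, which proves \eqref{e1}.

Passing to the limit in \eqref{e1}, we see that every $\varphi\in\Hom_A(S,A)$ extends to an $\cA$-linear map $\cB\to\cA$. Suppose that $\sum_{j=0}^mc_js^j=0$ in $\cB$, with $c_j\in\cA$. Apply the extensions of the functionals that Lemma \ref{l5}(a) provides for $1,s,\ldots,s^m$. This gives $\sum_j\varphi_i(s^j)c_j=0$ for all $i$. The determinant of this system is nonzero in the domain $\cA$, so all $c_j$ vanish.

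Hence $\cA[s]\subseteq\cB$ is a polynomial ring over $\cA$. Choose a prime $\mathfrak P$ of $\cB$ with $\mathfrak P\cap\cA[s]=0$, and put $\cO=\cB/\mathfrak P$. Since $x\notin\mathfrak P$, the ring $\cO$ is a one-dimensional complete local domain, and $S\subseteq\cO$ by Proposition \ref{p}(c). Its normalization $\cV$ is a complete discrete valuation ring, finite over $\cO$. The residue field of $\cV$ is algebraic over $k(T)$, while $\cV$ is not algebraic over $\cA$. We write $\tau_i\in\cA$ for the image of $T_i$.

\smallskip
\emph{Step 2: perturbing the indeterminates.}
Let $C=\cA[[m_1,\ldots,m_e]]\subseteq\cV$, where $m_1,\ldots,m_e$ generate $\m$. This ring contains $R$ and has residue field $k(T)$. The ring $\cO$ contains a nonzero ideal of $\cV$, and hence so does $x\cO$. Lemma \ref{l7} therefore gives $\eta_1,\ldots,\eta_n\in x\cO$ such that the map $C[[Y]]\to\cV$, $Y_i\mapsto\eta_i$, is injective.

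Let $\widetilde R$ be the completion of $R(T)$. The $R$-algebra map $R[T]\to C[[Y]]$, $T_i\mapsto\tau_i+Y_i$, sends polynomials outside $\m R[T]$ to units. So it extends to a local homomorphism $\rho\colon\widetilde R\to C[[Y]]$.

We claim that $\rho$ is injective. Put $\fb_j=\m_C^j\cap R$. The induced map $(R/\fb_j)[T]\to(C/\m_C^j)[[Y]]$ is injective, because the form of highest degree in $h(\tau+Y)$ is the form of highest degree in $h(Y)$. It remains injective on the localization $(R/\fb_j)(T)=\widetilde R/\fb_j\widetilde R$. Hence $\ker\rho\subseteq\fb_j\widetilde R$ for all $j$. By Lemma \ref{chevalley}, each power of $\m$ contains some $\fb_j$, so $\ker\rho=0$.

The composite $\widetilde R\to C[[Y]]\to\cV$ is therefore injective. By Lemma \ref{chevalley} for $\widetilde R$, there is $M$ such that the preimage of $x^M\cV$ lies in $\m^r\widetilde R$. Since $\m^r\widetilde R\cap R[T]=\m^rR[T]$, we obtain
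\begin{equation}\label{e2}
h\in R[T]\ \text{ and }\ h(\tau+\eta)\in x^M\cV\quad\Longrightarrow\quad h\in\m^rR[T].
\end{equation}

\smallskip
\emph{Step 3: changing coordinates.}
The map $S(T)\to\cO/x^M\cO$ is surjective. So we can choose $\epsilon_i\in xS(T)$ whose image in $\cO$ is congruent to $\eta_i$ modulo $x^M\cO$. Let $\sigma$ be the $S$-algebra endomorphism of $S(T)$ with $\sigma(T_i)=T_i+\epsilon_i$. It fixes $x$ and is the identity modulo $x$, so it is surjective modulo $x^M$. Choose $\theta_i\in S(T)$ with $\sigma(\theta_i)\equiv T_i\pmod{x^M}$, and put
\[
\fc=(v_1-x^t\theta_1,\ldots,v_n-x^t\theta_n,x^M)S(T).
\]
This ideal contains a power of $\n$, and $\sigma(\fc)\subseteq\cL+x^MS(T)$. If $h\in\fc\cap R[T]$, then $\sigma(h)=h(T+\epsilon)$ maps into $x^M\cV$, and hence $h(\tau+\eta)\in x^M\cV$. By \eqref{e2},
\[
\fc\cap R[T]\subseteq\m^rR[T].
\]

\smallskip
\emph{Step 4: specializing.}
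Write $\theta_i=f_i/g$ with $f_i,g\in S[T]$ and $g\notin\n S[T]$. Lemma \ref{l2} gives an $S$-module $N$ of finite length and $F\in N[T]$ with
\[
\ann_{R[T]}F\subseteq\m^rR[T]\qquad\text{and}\qquad(gv_i-x^tf_i)F=0\quad(1\leq i\leq n).
\]
Let $q$ be as in Lemma \ref{l4}. Since $k$ is infinite, there is $\lambda\in R^n$ such that $q(\bar\lambda)\neq0$ and $g(\lambda)$ is a unit of $S$. Put $u_i=f_i(\lambda)/g(\lambda)\in S$. Each $v_i-x^tu_i$ kills $F(\lambda)$, and $\ann_RF(\lambda)\subseteq\m^r$. This gives \eqref{D}.
\end{proof}

\begin{lemma}\label{l8}
\begin{enumerate}
\item[(a)] If $[\ell:k]<\infty$, then $S$ is small over $R$.
\item[(b)] If $S$ is small but not integral over $R$, then some prime $Q$ of $S$ contains $\m$ and satisfies $\dim S/Q=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $y_1,\ldots,y_d$ is a system of parameters of $S$, then $S$ is a finite module over $R[[y_1,\ldots,y_d]]$.

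(b) Let $S$ be integral over $R'=R[[y_1,\ldots,y_m]]$. The ring $R'$ has residue field $k$ and is not finite over $R$, so $\dim R'/\m R'\geq1$. Choose a prime $Q'\supseteq\m R'$ with $\dim R'/Q'=1$, and a prime $Q$ of $S$ lying over it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $\alpha=\dim(S\otimes_RK)$. Since $\n\cap R\neq0$, we have $\alpha\leq d-1$.

We first record the conclusion of the category argument. Suppose that $Q\supseteq\m$ is a prime for which all the sets $U_r$ are dense. They are open by Lemma \ref{l1}, so by Baire's theorem they have a common point $u$. Then $J(u)\subseteq\bigcap_r\m^r=0$, and Proposition \ref{p}(a) gives
\begin{equation}\label{e3}
\alpha\geq\hgt Q-1.
\end{equation}

If $\dim R=1$, then $S\otimes_RK=S[1/x]$, which has dimension $d-1$.

Suppose next that $S$ is not small. If $\ell$ is unbounded over $k$, then Proposition \ref{p1} applies with $Q=\n$. Otherwise $\ell$ is algebraic over $k$, with elements of bounded degree, and $[\ell:k]=\infty$ by Lemma \ref{l8}(a). This is impossible for finite $k$, so $k$ is infinite and Proposition \ref{p2} applies. In both cases \eqref{e3} holds with $Q=\n$, and $\alpha=d-1$.

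Finally, suppose that $\dim R\geq2$ and that $S$ is integral over $R'=R[[y_1,\ldots,y_m]]$. Let $Q$ be as in Lemma \ref{l8}(b), so that $\hgt Q=d-1$. A nonzero element of $\n/Q$ is not a unit, and is therefore transcendental over $k$. By Proposition \ref{p1} and \eqref{e3}, we get $\alpha\geq d-2$. Suppose that some prime $P$ of height $d-1$ satisfies $P\cap R=0$. Then $R'/(P\cap R')$ is a one-dimensional complete local domain that contains $R$ and has residue field $k$. It is therefore finite over $R$, which contradicts $\dim R\geq2$. Hence $\alpha=d-2$.
\end{proof}

\begin{remark}\label{r1}
In general, smallness cannot be read off from the residue fields. Let $\ell=\mathbb F_p(b_1,b_2,\ldots)$, with the $b_i$ indeterminates, and let $S=\ell[[X,Y]]$. This ring is integral over $R_1=\ell^p[[X,Y]]$, so that extension has trivial generic fiber.

Now put $a_i=b_i^p+Xb_{i+1}$. The residues of the $a_i$ are algebraically independent, so $S$ contains the field $k_2=\mathbb F_p(a_1,a_2,\ldots)$. Let $R_2=k_2[[X,Y]]\subseteq S$. Both $R_1$ and $R_2$ are regular of dimension two with residue field $\ell^p$, and the maximal ideal of each generates $\n$.

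Suppose that $S$ is small over $R_2$. By Lemma \ref{l8}(b), it is then integral over $R_2$. Since $b_{i+1}=(a_i-b_i^p)/X$, all the $b_i$ lie in the finite extension of $\Frac R_2$ generated by $b_1$. So $R_2[b_1,b_2,\ldots]$ is a finite $R_2$-module, which contradicts $[\ell:\ell^p]=\infty$. Hence $S$ is not small over $R_2$, and by Theorem \ref{t1} the generic fiber of $R_2\subseteq S$ has dimension one.
\end{remark}

\section{Applications}
Our first application is the classification that Hochster asked for.

\begin{theorem}\label{t2}
Every nonzero prime ideal of $S$ has nonzero contraction to $R$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $S$ is integral over $R$;
\item[(b)] $\dim S=1$;
\item[(c)] $\dim S=2\leq\dim R$ and $S$ is small over $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
The condition says that $\dim(S\otimes_RK)=0$. This holds in case (a). It also holds in case (b), since then $\n$ is the only nonzero prime of $S$. If $S$ is not integral over $R$ and $d\geq2$, Theorem \ref{t1} shows that it holds exactly in case (c).
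\end{proof}

For most rings of interest the classification takes a simpler form.

\begin{theorem}\label{t3}
Suppose that $R$ has characteristic zero, or that $R$ has characteristic $p>0$ and $[k:k^p]<\infty$. Then $S$ is integral over $R$ if and only if it is module-finite, and $S$ is small over $R$ if and only if $[\ell:k]<\infty$. Consequently, the generic fiber is trivial if and only if $S$ is module-finite over $R$, or $\dim S=1$, or $\dim S=2\leq\dim R$ and $[\ell:k]<\infty$.
\end{theorem}
\begin{proof}
Let $S$ be integral over $R$. By Lemma \ref{l6} and Baire's theorem, some $X_e(R)$ contains a coset $s_0+\n^b$. Each $s\in S$ lies in the field $K(s_0,s_0+x^bs)$. Hence every element of $L=\Frac S=S\otimes_RK$ has degree at most $e^2$ over $K$. By the primitive element theorem, the separable closure $K'$ of $K$ in $L$ is finite over $K$.

In characteristic zero, $L=K'$. In characteristic $p$, the degree bound gives $L\subseteq(K')^{1/p^j}$ for some $j$. This field is finite over $K'$, because $[k:k^p]<\infty$ implies that $R$ is finite over $R^p$. In both cases $[L:K]<\infty$, and so $S$ is a finite $R$-module.

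If $S$ is small, we apply this to a ring $R[[y_1,\ldots,y_m]]$ over which $S$ is integral. That ring has the same characteristic and residue field as $R$, so $[\ell:k]<\infty$. The converse is Lemma \ref{l8}(a), and the last assertion follows from Theorem \ref{t2}.
\end{proof}

The next result extends the theorem of \cite{HRW06} on power series rings over a field to arbitrary extensions.

\begin{theorem}\label{t4}
Every maximal ideal of $S\otimes_RK$ has height $d-\dim R$, $d-2$ or $d-1$. If $\dim R\geq2$ and $S$ is small over $R$, the last value does not occur.
\end{theorem}
\begin{proof}
Let $P$ be maximal among the primes of $S$ that contract to zero. Then $R\subseteq S/P$ has trivial generic fiber, so $\dim S/P\in\{\dim R,1,2\}$ by Theorem \ref{t2}. The second assertion follows from Theorem \ref{t1} when $S$ is not integral over $R$, and is clear when it is.
\end{proof}

Our last application is a test for integrality on curves.

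\begin{theorem}\label{t5}
The ring $S$ is integral over $R$ if and only if $S/P$ is integral over $R/(P\cap R)$ for every prime $P$ with $\dim S/P=1$.
\end{theorem}
\begin{proof}
Integrality passes to quotients. Conversely, suppose that $S$ is not integral over $R$. If $d=1$, take $P=0$. If $\m S$ is not $\n$-primary, take $P\supseteq\m$ with $\dim S/P=1$; then $S/P$ is not integral over $k$. In the remaining case $\dim R\geq d\geq2$, and $S$ is not small by Lemma \ref{l8}(b). Theorem \ref{t1} gives a prime $P$ with $\dim S/P=1$ and $P\cap R=0$. Since $\dim R\geq2$, the ring $S/P$ is not integral over $R$.
\end{proof}

As an example, let $S=R[[Y_1,\ldots,Y_m]]$ with $m\geq1$ indeterminates, and let $\p$ be a prime of $R$. Applying Theorem \ref{t1} to $R/\p\subseteq S/\p S$ when $\p\neq\m$, we find that the fiber of $S$ over $\p$ has dimension $m+\max\{0,\dim R/\p-2\}$. In particular, every complete local domain of dimension at least two, in any characteristic, is dominated by a two-dimensional complete local domain with the same residue field.

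\end{document}
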